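\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\iv}{^{-1}}
\newcommand{\iy}{\infty}
\newcommand{\bt}{{\bar\tau}}
\newcommand{\bs}{{\bar\sigma}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
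\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title{Asymptotic formulas for Toeplitz + Hankel determinants with non-even Fisher-Hartwig symbols
\thanks{MSC: 47B35; \ keywords: Toeplitz plus Hankel determinant, Fisher-Hartwig symbol}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a complete asymptotic expansion of $\det(T_n(a)+H_n(b))$ in the four classical cases
$b=a,\,-a,\,za,\,-a/z$, where $a$ is any integrable Fisher-Hartwig symbol with a smooth background.
The symbol need not be even, and its zeros, poles and jumps may have any position and size.
Each conjugate pair of singularities contributes a universal constant. We express it as a Fredholm
determinant and show that in general it is not a product of Barnes functions.
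For all pairs with $a(z)a(1/z)=b(z)b(1/z)$ we obtain the leading asymptotics in an explicit range of parameters.
\end{abstract}

\section{Introduction}

Averages over the classical compact groups, and certain probabilities for random partitions \cite{Bet}, can be written as determinants
\[
D_n=\det\left(a_{j-k}+b_{j+k+1}\right)_{j,k=0}^{n-1},
\]
formed from the Fourier coefficients of two functions $a,b\in L^1(\T)$. The four cases of main interest are $b=\phi_0a$ with
\[
\mbox{(i)}\ \ \phi_0=1,\qquad \mbox{(ii)}\ \ \phi_0=-1,\qquad \mbox{(iii)}\ \ \phi_0=z,\qquad \mbox{(iv)}\ \ \phi_0=-1/z .
\]
We study $D_n$ as $n\to\iy$ for symbols of Fisher-Hartwig type,
\begin{equation}\label{f.a}
a=c\prod_{\tau\in S}\eta_{\tau,\ga_\tau}\,\xi_{\tau,\de_\tau},\qquad
\eta_{\tau,\ga}(z)=(1-z/\tau)^\ga,\quad \xi_{\tau,\de}(z)=(1-\tau/z)^\de .
\end{equation}
Here $S\subset\T$ is finite, $\Re(\ga_\tau+\de_\tau)>-1$, and $c\in C^\iy(\T)$ has no zeros and winding number zero.
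In the customary notation $\ga=\alpha+\beta$ and $\de=\alpha-\beta$, where $2\alpha$ is the order of the zero and $\beta$ is the jump parameter.

Smooth symbols were treated by Basor and Ehrhardt \cite{BE1,BE3}. In case (i) they also allowed jumps, either with no two at conjugate points \cite{BE1} or forming an even symbol \cite{BE2}. General piecewise continuous symbols are the subject of a conjecture at the end of \cite{BE2}. Deift, Its and Krasovsky \cite{DIK} handled even symbols with zeros and jumps in all four cases.

The work closest to ours is \cite{BE}. There the singular part of $a$ is even, has no jumps, and satisfies $|\Re\alpha|<1/2$, but $c$ need not be even and $b$ may contain a further smooth factor $d$. For a wider class, \cite{BE} proves a separation theorem under a stability hypothesis, and the asymptotics of the purely singular determinant remain undetermined. General non-even symbols are named there as the eventual goal. The later Riemann-Hilbert analysis \cite{GI1,GI2} concerns regular symbols, and the exact formulas of \cite{BM} concern rational ones.

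In this paper we settle the four cases for all symbols \eqref{f.a}. The result, Theorem \ref{t.main}, is a complete expansion
\[
D_n\simeq G[c]^n\sum_{m}\omega_m^n\,n^{\Omega_m}\Big(E_m+\frac{E_m'}{n}+\cdots\Big),
\]
with explicit $\omega_m,\Omega_m,E_m$, where $m$ runs through the different ways of writing $a$ in the form \eqref{f.a}. For Toeplitz determinants, the leading part of such a sum was conjectured by Basor and Tracy \cite{BT} and established in \cite{DIK}. An extension to lower order terms was proposed in \cite{Koz}.

A pair of singularities at $\tau$ and $\bt$, with parameters $(\ga,\de)$ and $(\ga',\de')$, contributes the factor $n^{\ga\de+\ga'\de'-\ga\ga'}K(\ga,\de,\ga',\de')$. The function $K$ is a product of Barnes functions when the two zeros have equal order, in particular for pure jumps. In general it is a Fredholm determinant, and we prove that no product formula exists.

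We also treat all Fisher-Hartwig pairs with $a(z)a(1/z)=b(z)b(1/z)$, in an explicit range of parameters (Theorem \ref{t.match}). For smooth $c$ and $d$ this covers the whole class of \cite{BE} with no stability hypothesis.

The proof has three ingredients. First, for small imaginary parameters we regularize the symbol, apply an identity of Borodin-Okounkov type, and compare the resulting Fredholm determinant with a continuous model. This strategy is due to Basor and Widom \cite{BW}, who used it to compare Toeplitz and Wiener-Hopf determinants. We carry the comparison to all orders. Second, $G[c]^{-n}D_n$ is bounded by a power of $n$ for all parameters, and so the two-constants theorem extends an expansion to all orders from the imaginary parameters to the whole domain. Third, integer shifts of the jump parameters identify the terms.

Section 2 fixes the notation and Section 3 contains the exact identity. Section 4 gives the polynomial bound and the continuation lemma. The comparison with the model is made in Section 5, and Section 6 derives Theorem \ref{t.match} from it. The local constants are computed in Section 7. Section 8 contains the main theorem and says what remains open.

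\section{Preliminaries}

Let $T(a)=(a_{j-k})$ and $H(a)=(a_{j+k+1})$ act on $\ell^2$. Let $P_n$ project onto the first $n$ coordinates, put $Q_n=I-P_n$, and write $T_n(a)$, $H_n(a)$ for the truncations. We set $\tilde a(z)=a(1/z)$ and $M(a)=T(a)+H(a)$. If $g_\pm$ are bounded and analytic inside and outside $\T$, respectively, then
\begin{equation}\label{f.TH}
T(g_-)T(a)T(g_+)=T(g_-ag_+),\qquad T(g_-)H(a)T(g_+)=H(g_-a\tilde g_+).
\end{equation}
For even $f$ one has $M(g)M(f)=M(gf)$; see \cite[Sect.~2]{BE1}. The letter $G$ denotes the Barnes function.

Write $c=c_-G[c]c_+$ with $G[c]=\exp[\log c]_0$ and $c_\pm=\exp\sum_{k\ge1}[\log c]_{\pm k}z^{\pm k}$. Let $d=d_+/\tilde d_+$, where $\log d_+\in C^\iy(\T)$ has only positive frequencies, and put $e_+=c_+d_+$. We may assume $S=\bar S$, since parameters are allowed to be zero. The sets $o=\{\tau,\bt\}$ are called \emph{orbits}. Along with \eqref{f.a} we consider
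\begin{equation}\label{f.b}
b=c\,d\prod_{\tau\in S}\eta_{\tau,\mu_\tau}\,\xi_{\tau,\nu_\tau},\qquad \nu_\tau=\de_\tau+\ga_\bt-\mu_\bt .
\end{equation}
Then $a\tilde a=b\tilde b$. Every Fisher-Hartwig pair with this property takes the form \eqref{f.a}, \eqref{f.b} once the factors $\pm z^k$ are moved into the jumps. With
\[
A=c_+\prod\eta_{\tau,\ga_\tau},\qquad B=\tilde c_-\prod\eta_{\bt,\de_\tau},\qquad C=e_+\prod\eta_{\tau,\mu_\tau}
\]
we have $a=G[c]A\tilde B$ and $b=G[c]\tilde A\tilde BC/\tilde C$. The parameters $p=(\ga_\tau,\de_\tau,\mu_\tau)_{\tau\in S}$ vary in the convex domain
\[
\cP=\{\,p:\ \Re(\ga_\tau+\de_\tau)>-1,\ \Re(\mu_\tau+\nu_\tau)>-1\mbox{ for all }\tau\,\},
\]
on which $D_n$ is holomorphic. Define
\begin{align}
\Omega&=\sum_{\tau}\Big(\ga_\tau\de_\tau-\frac{\mu_\tau\mu_\bt}{2}\Big)-\frac{\mu_1}{2}+\frac{\mu_{-1}}{2},
\qquad s_\tau=\mu_\tau+\mu_\bt,\qquad \varrho_\tau=\ga_\tau-\de_\tau+\mu_\bt,\nonumber\\
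E_*&=\exp\sum_{k\ge1}k\Big([\log c]_k[\log c]_{-k}-\frac12[\log e_+]_k^2\Big)
\prod_\tau c_+(\tau)^{-\de_\tau}c_-(\tau)^{-\ga_\tau}e_+(\bt)^{\mu_\tau}\label{f.E*}\\
&\qquad\times\prod_{\tau\ne\sigma}(1-\sigma/\tau)^{-\ga_\tau\de_\sigma}\prod_{\tau\sigma\ne1}(1-\bt\bs)^{\mu_\tau\mu_\sigma/2},\nonumber\\
E_M&=E_*\Big(\frac{e_+(1)}{e_+(-1)}\Big)^{1/2}\prod_{\tau\ne\pm1}\Big(\frac{1-\bt}{1+\bt}\Big)^{\mu_\tau/2}.\nonumber
\end{align}
The double products are over ordered pairs in $S$. Powers are defined by $\log c_\pm$, $\log e_+$ and the principal branch. We write $\Omega=\sum_o\Omega_o$, grouping the terms by orbits.

To each orbit we attach a \emph{pure determinant} $D_n^o$. Abbreviate $\eta_\ga=\eta_{1,\ga}$ and $\xi_\de=\xi_{1,\de}$. Unprimed parameters belong to $\tau$ and primed ones to $\bt$. For $\tau=\pm1$ and for $\tau\ne\pm1$, respectively,
\begin{equation}\label{f.pure}
D_n^o=\det\big(T_n(\eta_\ga\xi_\de)\pm H_n(\eta_\mu\xi_\nu)\big),\qquad
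D_n^o=\det\begin{pmatrix}T_n(\eta_\ga\xi_\de)&H_n(\eta_\mu\xi_\nu)\\ H_n(\eta_{\mu'}\xi_{\nu'})&T_n(\eta_{\ga'}\xi_{\de'})\end{pmatrix}.
\end{equation}
The first is $D_n$ for $S=\{\pm1\}$ and $c=d=1$. The second is $D_n$ formed on the disjoint union of two copies of $\T$, with $z\mapsto1/z$ interchanging the copies. In that setting $S$ is a single orbit, made up of the two copies of $1$, and $E_M=1$. Sections 3--6 apply to it with the following convention: $1/(z-w)$ is zero for points on different copies, and $1/(1-zw)$ is zero for points on the same copy. The one formula that changes is noted after Proposition \ref{p.exact}.

Finally, the four classical cases form a single family. Let
\[
\Delta_n(a)=\det\big([a\,(z+1/z)^k]_j\big)_{j,k=0}^{n-1}.
\]
The $(j,k)$ entry of $T(a)+H(\phi_0a)$ is $[a\,(z^k+\phi_0z^{-k-1})]_j$. Column operations therefore show that in cases (i)--(iv), in this order,
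\begin{equation}\label{f.four}
D_n=\Delta_n\big((1+z\iv)a\big),\quad \Delta_n\big((1-z\iv)a\big),\quad 2\Delta_n(a),\quad \Delta_n\big((1-z^{-2})a\big).
\end{equation}
The extra factors merely raise $\de_{-1}$, $\de_1$, or both by one.

\section{Reformulating the problem}

In this section $G[c]=1$, and $A,B,C$ are functions equal to $1$ at the origin that are analytic and nonzero in the plane cut along the rays $\tau[e^{2\ep},\iy)$, $\tau\in S$, for some $\ep>0$. Put
\[
X=\tilde BC/A,\qquad Y=\tilde AC/B,\qquad f=1/(C\tilde C),\qquad\mbox{so that}\quad X\tilde Yf=1 .
\]
The next two propositions are variants of the Borodin-Okounkov identity \cite{BO}. For related Toeplitz + Hankel versions see \cite{BE3,Bet}.

\begin{proposition}\label{p.exact}
We have $D_n=\mathcal E\,\det\big(Q_nT(X)M(f)T(\tilde Y)Q_n\big)$, where
\[
\mathcal E=\Big(\frac{C(1)}{C(-1)}\Big)^{1/2}\exp\sum_{k\ge1}k\Big([\log A]_k[\log B]_k-\frac12[\log C]_k^2\Big).
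\]
\end{proposition}
\begin{proof}
Let $\phi=C/\tilde C$. By \eqref{f.TH}, $T(a)+H(b)=T(\tilde B)(I+H(\phi))T(A)$. Multiplying by unipotent triangular matrices gives $D_n=\det P_n\cA P_n$ with
\[
\cA=T(A\iv)T(\tilde B)\,(I+H(\phi))\,T(A)T(\tilde B\iv).
\]
Since $T(\tilde C)(I+H(\phi))T(C)=M(1/f)$, the inverse of $I+H(\phi)$ is $T(C)M(f)T(\tilde C)$. Hence $\cA\iv=T(X)M(f)T(\tilde Y)$. Jacobi's identity gives $\det P_n\cA P_n=\det\cA\cdot\det Q_n\cA\iv Q_n$.

Now $\det\cA$ is the product of two determinants. The multiplicative commutator contributes the Szeg\H o constant $\exp\sum k[\log A]_k[\log B]_k$. The determinant of $I+H(\phi)=M(C)T\iv(C)$ supplies the other factors of $\mathcal E$, by \cite[Theorem 2.5]{BE1}.
\end{proof}

On two copies of $\T$, with $\phi=(\phi_1,\phi_2)$ and $\phi_2=1/\tilde\phi_1$, one has instead
$\det(I+H(\phi))=\det T(\phi_1)T(\phi_1\iv)=\exp(-\sum k[\log C_1]_k[\log C_2]_k)$.

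Let $q(z)=f_0/2+\sum_{k\ge1}f_kz^k$. The relation $q+\tilde q=f$ continues $q$ to the cut plane. Summing the series gives
\begin{gather}
\cM(z,w):=\sum_{j,k\ge0}M(f)_{jk}z^jw^k=q(z)\Lambda(z,w)+q(w)\Lambda(w,z),\label{f.M1}\\
\Lambda(z,w)=\frac1{1-zw}+\frac1{z-w}=\frac{(1+z)(1-w)}{(z-w)(1-zw)} .\nonumber
\end{gather}
For $|z|,|w|>1$, substituting $q=f-\tilde q$ turns this into
\begin{equation}\label{f.M2}
\cM(z,w)=\frac{f(z)+f(w)}{1-zw}+\frac{f(z)-f(w)}{z-w}
+\frac1{2\pi i}\int_\T\frac{f(t)}{z-t}\Big(\frac1{wt-1}+\frac1{w-t}\Big)dt ,
\end{equation}
the integral being $(zw)\iv\cM(1/z,1/w)$.

\begin{proposition}\label{p.cont}
Let $\Gamma$ be a contour in $|z|\ge e^\ep$ that winds once around the origin and avoids the cuts. Then $D_n=\mathcal E\det(I+\cK\cC)$, where $\cK$ and $\cC$ act on $L^2(\Gamma)$, by integration against $dz/(2\pi iz)$, with kernels
\[
\cK(z,w)=X(z)\cM(z,w)Y(w),\qquad \cC(w,z)=\frac{(zw)^{-n}}{1-(zw)\iv}.
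\]
If $C=A$, the integral in \eqref{f.M2} may be omitted.
\end{proposition}
\begin{proof}
The $(j,k)$ entry of $\cA\iv$ is the integral of $\cK(z,w)z^{-j}w^{-k}$ over $|z|=|w|=e^{-\ep/2}$. Move $z$ to $\Gamma$. The pole at $z=1/w$ contributes the identity matrix, because $\tilde XYf=1$. Then move $w$ to $\Gamma$, which crosses no pole. Thus $Q_n(\cA\iv-I)Q_n=V\cK V^t$, where $V$ is the Hilbert-Schmidt operator with kernel $z^{-j}$, $j\ge n$. Moreover $V^tV=\cC$.

If $C=A$, then $X=\tilde B$ is analytic outside $\T$ and at infinity. The last term of \eqref{f.M2} then integrates to zero in $z$.
\end{proof}

\section{A polynomial bound and analytic continuation}

\begin{lemma}\label{l.bound}
If $p$ lies in a compact subset of $\cP$ and $\log c$, $\log d_+$ lie in a bounded subset of $C^\iy(\T)$, then $G[c]^{-n}D_n=O(n^L)$ uniformly, for some $L$.
\end{lemma}
\begin{proof}
Assume $G[c]=1$. Put $g_1=\tilde BCe$ and $g_2=A/(Ce)$, where $e$ is an even product of factors $\eta_{\tau,\alpha}\xi_{\tau,\alpha}$ with real $\alpha$. Then $a=g_1g_2$ and $b=g_1\tilde g_2$. Since $a,b\in L^1$, the smallest real orders of vanishing of $g_1$ and of $g_2$ on an orbit have a sum greater than $-1$. So we can choose $e$, locally independent of $p$, such that $g_1,g_2\in L^2$.

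Let $Jg(z)=z\iv g(1/z)$, a self-adjoint involution on $L^2(\T)$. The entries of our matrix are
\[
\tfrac12\big\langle(I+J)g_2z^k,\,(I+J)\bar g_1z^j\big\rangle .
\]
The monomials may be replaced by any monic polynomials of the same degrees. By the Cauchy-Schwarz and Hadamard inequalities for Gram determinants, it suffices to find, for $g=g_2$ and for $g=\bar g_1$, monic polynomials $\pi_k$ of degree $k$ with
\begin{equation}\label{f.trial}
\tfrac12\|(I+J)g\pi_k\|^2=\|g\pi_k\|^2+\langle Jg\pi_k,g\pi_k\rangle=1+O(1/k).
\end{equation}

Write $g=g_-g_+$ with normalized factors, and let $\Theta=g_+\overline{g_-}$. Suppose that $\chi$ is a polynomial of degree at most $k$ with $\chi(0)=1$, and that $\rho=\Theta\chi-1$ satisfies $\|\rho\|_1+\|\rho\|_2^2=O(1/k)$. For $\pi_k=z^k\bar\chi$ we get $g\pi_k=z^k\psi(1+\bar\rho)$, where $\psi=g_+/\overline{g_+}$ is unimodular. Hence $\|g\pi_k\|^2=1+\|\rho\|_2^2$. Up to $O(1/k)$, the inner product in \eqref{f.trial} is the $(2k+1)$st Fourier coefficient of $\tilde\psi\bar\psi$. That coefficient is $O(1/k)$, because the function is bounded and its second derivative is $O(\mathrm{dist}(z,S)^{-2})$. This gives \eqref{f.trial}.

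We build $\chi$ as a product of polynomials of degree $O(m)$, one for each factor of $\Theta$, where $m$ is a small multiple of $k$. For the smooth factor take a Taylor polynomial of its reciprocal. A singular factor is, after a rotation, $(1-z)^\alpha$ with $\Re\alpha>-1/2$. Write $\alpha=\alpha'+N$ with an integer $N$ and $\Re\alpha'\le-1$. Differentiation shows that
\[
(1-z)^{\alpha'}\sum_{j<m}\frac{(\alpha')_j}{j!}z^j=1-\frac{(\alpha')_m}{(m-1)!}\int_0^zt^{m-1}(1-t)^{\alpha'-1}dt .
\]
Put $w=m|1-z|$ for $z\in\T$. The last term is $O(w^{-2})$ for $w\ge1$ and $O(w^{\Re\alpha'})$ for $w\le1$. Multiply the identity by $(1-\varphi^2)^N$, where $\varphi=(z+\dots+z^m)/m$. Here $\varphi=O(1/w)$, and $1-\varphi^2=O(w)$ is divisible by $1-z$. The result is $(1-z)^\alpha$ times a polynomial with constant term one. It equals $1+O(w^{-2})$ for $w\ge1$ and is $O(w^{\Re\alpha})$ for $w\le1$. The required bounds on $\rho$ follow.
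\end{proof}

\begin{corollary}\label{c.trunc}
Replacing $\log c$ and $\log d_+$ by their Fourier sums of degree $\lfloor\sqrt n\rfloor$ changes $G[c]^{-n}D_n$ by $O(n^{-\iy})$, locally uniformly in $p$.
\end{corollary}
\begin{proof}
Multiply the omitted tails by a complex variable $\zeta$. The determinant is entire in $\zeta$, and for each $N$ it is $O(n^L)$ on $|\zeta|\le n^N$, with $L$ independent of $N$. Apply Schwarz's lemma.
\end{proof}

By an \emph{imaginary box} in $\C^l$ we mean a product of $l$ nondegenerate closed vertical segments. We use the two-constants theorem \cite{Kl} in the following form. If $\mathcal D'$ is a bounded domain containing an imaginary box $U$, and $\mathcal Q\subset\mathcal D'$ is compact, then there is $\theta>0$ such that
\begin{equation}\label{f.two}
\sup\nolimits_{\mathcal Q}|g|\le\big(\sup\nolimits_U|g|\big)^\theta\big(\sup\nolimits_{\mathcal D'}|g|\big)^{1-\theta}
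\end{equation}
for all bounded holomorphic $g$ on $\mathcal D'$.

\begin{lemma}\label{l.cont}
Let $F_n$ be holomorphic on a convex domain $\mathcal D\subset\C^l$ and bounded by a power of $n$ on each compact subset. Suppose that, uniformly on an imaginary box $U\subset\mathcal D$, there is a complete asymptotic expansion
\[
F_n\simeq\sum_{j\ge0}c_j\,\omega_j^n\,n^{\lambda_j}.
\]
Here the $c_j$ are bounded, $|\omega_j|=1$, the $\lambda_j$ are real affine functions with $\Re\lambda_j\to-\iy$ on $U$, and the pairs $(\omega_j,\lambda_j)$ are distinct. Then:
\begin{itemize}
\item[(a)] Each $c_j$ extends meromorphically to $\mathcal D$. Its poles lie on hyperplanes $\lambda_i=\lambda_j$ with $i\ne j$, $\omega_i=\omega_j$ and $c_i\not\equiv0$.
\item[(b)] For each compact $\mathcal Q\subset\mathcal D$ and each $N$ there are $J$ and a polynomial $\Pi\not\equiv0$ such that the $\Pi c_j$, $j\le J$, are holomorphic near $\mathcal Q$ and
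$\Pi\cdot(F_n-\sum_{j\le J}c_j\omega_j^nn^{\lambda_j})=O(n^{-N})$ on $\mathcal Q$.
If all $c_j$ are holomorphic, one can take $\Pi=1$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\mathcal Q$ is convex and contains $U$ in its interior. Choose a relatively compact domain $\mathcal D'\supset\mathcal Q$, and let $F_n=O(n^L)$ on it.

(a) Take $\chi\in C_c^\iy(0,\iy)$ concentrated so near $1$ that $\hat\chi(\lambda_j)=\int\chi(t)t^{\lambda_j}dt$ has no zeros on $\mathcal D'$. Put
\[
g(x)=\frac1x\sum_nF_n\,\omega_j^{-n}\chi(n/x),\qquad \vartheta=x\frac{d}{dx}.
\]
By Poisson summation, $g\simeq\sum_{\omega_i=\omega_j}c_i\hat\chi(\lambda_i)x^{\lambda_i}$ on $U$. This may be differentiated, since $\vartheta$ only changes the test function. Let $\Phi=\prod(\vartheta-\lambda_i)$, taken over $i\le J$ with $i\ne j$, $\omega_i=\omega_j$, $c_i\not\equiv0$. Then $(\vartheta-\lambda_j)\Phi g$ is $O(x^L)$ on $\mathcal D'$. On $U$ it is $O(x^{-N})$, where $N\to\iy$ as $J\to\iy$.

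For large $J$, \eqref{f.two} shows that $\vartheta(x^{-\lambda_j}\Phi g)=O(1/x)$ on $\mathcal Q$. So $x^{-\lambda_j}\Phi g$ converges uniformly on $\mathcal Q$ as $x\to\iy$. On $U$ the limit is $c_j\hat\chi(\lambda_j)\prod(\lambda_j-\lambda_i)$, which proves (a). The limit vanishes wherever $\Re\lambda_j>L$. Hence $\Re\lambda_j\le L$ on $\mathcal Q$ unless $c_j\equiv0$.

(b) By the last remark, applied to a larger compact set, the expression in (b) is $O(n^{L'})$ on $\mathcal D'$ with $L'$ independent of $J$. On $U$ it decays like any prescribed power if $J$ is large. Apply \eqref{f.two} once more.
\end{proof}

\section{A separation theorem for imaginary parameters}

Fix a small $\epsilon_0>0$. Let $U$ be the box of all purely imaginary $p$ with components of modulus at most $\epsilon_0$ and with $\Im\mu_\tau\ge\epsilon_0/2$. We treat at the same time the \emph{classical case} $d=1$, $\mu=\ga$. In that case $U$ denotes the box of all imaginary $(\ga,\de)$ with components of modulus at most $\epsilon_0$, and the integral in \eqref{f.M2} and its analogues below are omitted. All estimates are uniform on $U$.

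\begin{theorem}\label{t.sep}
For $p\in U$ the limits $K_o=\lim n^{-\Omega_o}D_n^o$ exist, and
\[
D_n=G[c]^nn^\Omega\Big(E_M\prod_oK_o\cdot\det(I+\cS R_n)+O(n^{-\iy})\Big).
\]
Here $\cS$ is bounded uniformly, and $R_n$ is $O(1/n)$ in trace norm and has the complete expansion described in Step 4 below.
\end{theorem}
\begin{proof}
Assume $G[c]=1$. By Corollary \ref{c.trunc} we may truncate $\log c$ and $\log d_+$ at degree $\sqrt n$. They then remain bounded for $|\log|z||\le8r$, where $r=n^{-1/2}$.

\medskip\noindent{\em Step 1. Regularization and scaling.}
Replace each factor $\eta_{\tau,\alpha}(z)$ of $A,B,C$ by $\eta_{\tau,\alpha}(e^{-2\ep}z)$. For fixed $n$ the determinant tends to $D_n$ as $\ep\to0$. Summing the series in Proposition \ref{p.exact} gives
\begin{equation}\label{f.Eep}
\mathcal E=(E_M+o(1))\prod_o\kappa_o\,\ep^{-\Omega_o},
\end{equation}
where $\kappa_o$ is a power of $2$ that depends only on the parameters and the type of $o$.

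Let $W$ be the wedge $\arg y=\pm\pi/4$, oriented upwards, and put $h=n\ep$. We take $\Gamma$ to consist of the pieces
\[
z=\tau e^{\zeta/n},\qquad \zeta=h+y,\quad y\in W,\quad \Re y\le\sqrt n\qquad(\tau\in S),
\]
joined by arcs of the circle $|z|=e^{\ep+r}$. We write $w=\sigma e^{\zeta'/n}$, $\zeta'=h+y'$, and denote the corresponding blocks by $\cK_{\tau\sigma}$, $\cC_{\sigma\tau}$. The Jacobian $1/n$ is included in the kernels. With $x=\zeta/n$,
\begin{align*}
X&=X_\tau(x)\,n^{\varrho_\tau-s_\tau}X^0_\tau(\zeta),& X^0_\tau&=(2h+\zeta)^{\de_\tau}(2h-\zeta)^{\mu_\tau-\ga_\tau},\\
Y&=Y_\tau(x)\,n^{-\varrho_\bt}Y^0_\tau(\zeta),& Y^0_\tau&=(2h+\zeta)^{\ga_\bt}(2h-\zeta)^{\mu_\tau-\de_\bt},\\
f&=f_\tau(x)\,n^{s_\tau}f^0_\tau(\zeta),& f^0_\tau&=(2h+\zeta)^{-\mu_\bt}(2h-\zeta)^{-\mu_\tau}.
\end{align*}
The functions $X_\tau,Y_\tau,f_\tau$ and their reciprocals are analytic and bounded for $|x|\le4r$. They satisfy $f_\tau(x)=f_\bt(-x)$ and $X_\tau(x)f_\tau(x)Y_\bt(-x)=1$. Put
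\begin{equation}\label{f.u}
\theta_\tau=\theta_\bt=f_\tau(0)\,n^{s_\tau},\qquad
u_\tau=\iota_\tau X_\tau(0)f_\tau(0)\,\tau^{-n}n^{\varrho_\tau},
\end{equation}
where $\iota_{\pm1}=1$ and $\iota_\tau$ is the principal value of $\tau^{-1/2}$ otherwise.

Two operations leave $\det(I+\cK\cC)$ unchanged. First, we divide $\cK_{\tau\sigma}$, and multiply $\cC_{\sigma\tau}$, by $(\tau\sigma)^nu_\tau/u_\bs$. Second, we multiply $\cK$, and divide $\cC$, by the weight $e^{-\Re(y+y')/2}$, where we set $y=\sqrt n$ on the arcs. The weight is suppressed in formulas. It makes both kernels decay exponentially in $y$ and $y'$.

\medskip\noindent{\em Step 2. The model.}
Keep only the most singular parts of the kernels, and extend them to the whole wedges. This gives
\begin{align*}
\cK^h_{\tau\sigma}&=X^0_\tau(\zeta)\,Y^0_\sigma(\zeta')\big(1_{\sigma=\bt}\,\cM^+_\tau\pm1_{\sigma=\tau}\,\cM^-_\tau\big),
\qquad \cC^h_{\sigma\tau}=1_{\sigma=\bt}\,\frac{e^{-\zeta-\zeta'}}{\zeta+\zeta'},\\
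\cM^+_\tau&=-\frac{f^0_\tau(\zeta)+f^0_\tau(-\zeta')}{\zeta+\zeta'}+\frac1{2\pi i}\int_{i\R}\frac{f^0_\tau(t)\,dt}{(\zeta-t)(\zeta'+t)},\\
\cM^-_\tau&=\frac{f^0_\tau(\zeta)-f^0_\tau(\zeta')}{\zeta-\zeta'}+\frac1{2\pi i}\int_{i\R}\frac{f^0_\tau(t)\,dt}{(\zeta-t)(\zeta'-t)},
\end{align*}
where the minus sign in $\cK^h$ is taken only for $\tau=-1$. We regard the true and the model operators as acting on $L^2$ of the union of the wedges and the arcs, extending kernels by zero.

The model does not mix orbits. For $h>0$ it is Hilbert-Schmidt, and $\det(I+\cK^h\cC^h)=\prod_oZ_o(h)$. The factor $Z_o$ depends only on the parameters and the type of $o$. In particular, it is the same for $D_n$ and for $D_n^o$.

All power functions above are bounded, since the exponents are imaginary. On $h+W$ we have $|\zeta|\asymp|\zeta\pm2h|\asymp|y|+h$, and $|\zeta-t|\asymp|\zeta|+|t|$ for $t\in i\R$. With Cauchy's estimate for the difference quotient, this gives $\cM_\tau^\pm=O\big((1+|\log|\zeta/\zeta'||)/(|\zeta|+|\zeta'|)\big)$. Hence
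\begin{equation}\label{f.k1}
\cK^h=O\big(|yy'|^{-1/8}(|y|+|y'|)^{-3/4}\big)\qquad(h\ge0),
\end{equation}
and the right side is the kernel of a bounded operator by Schur's test.

Replacing $X_\tau,Y_\sigma,f_\tau$ by their values at $0$, or a vanishing denominator in \eqref{f.M2} by its linear part, causes an error with an additional factor $|\zeta|$, $|\zeta'|$ or $|t|$. The remaining parts of \eqref{f.M2} have at most logarithmic singularities. So for fixed $n$, uniformly in $\ep$,
\begin{equation}\label{f.k2}
\cK-\cK^h=O(|yy'|^{-1/8}),\qquad \cC-\cC^h=O(e^{-\Re(y+y')}).
\end{equation}
Now write
\begin{equation}\label{f.R}
\cK\cC-\cK^h\cC^h=\big((\cK-\cK^h)|y|^{-1/4}\big)\big(|y|^{1/4}\cC\big)+\big(\cK^h|y|^{1/4}\big)\big(|y|^{-1/4}(\cC-\cC^h)\big).
\end{equation}
Each of the four factors is dominated by a square integrable kernel and converges pointwise as $\ep\to0$. Therefore \eqref{f.R} converges in trace norm. Its limit, which is its value at $\ep=h=0$, is our $R_n$.

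\medskip\noindent{\em Step 3. Invertibility of the model.}
Apart from the interchange of $\tau$ and $\bt$, we have $\cC^h=V^tV$. Here $V$ has kernel $e^{-\ell\zeta}$ and maps into $L^2(1,\iy)$, and it is uniformly bounded. The operator $V\cK^hV^t$ has kernel
\[
\frac1{(2\pi i)^2}\int_W\int_We^{-\ell\zeta-\ell'\zeta'}\,\cK^h\,dy\,dy' .
\]
Replace $X^0_\tau$ and $f^0_\tau$ by their values at $\zeta_0=h+e^{i\pi/4}/\ell$. Then $\cM^-_\tau$ becomes zero and $\cM^+_\tau$ becomes a multiple of $1/(\zeta+\zeta')$, so the $y$-integral vanishes by Cauchy's theorem.

The replacement changes these functions by $O(\epsilon_0(1+|\log(\ell|y|)|))$ at $\pm(h+y)$, and by the same bound with $t$ in place of $y$ at $t\in i\R$. Hence it changes $\cK^h$ by
\[
O\Big(\epsilon_0\,\frac{v(\ell|y|)\,v(\ell|y'|)}{|y|+|y'|}\Big),\qquad v(t)=t^{1/10}+t^{-1/10}.
\]
Integrating, the kernel of $V\cK^hV^t$ is $O\big(\epsilon_0(\ell/\ell'+\ell'/\ell)^{1/4}/(\ell+\ell')\big)$. By Schur's test its norm is below $1/2$ if $\epsilon_0$ is small. Thus $(I+\cK^h\cC^h)\iv$ is bounded uniformly in $h\ge0$. By \eqref{f.k1} and dominated convergence it tends strongly to $\cS=(I+\cK^0\cC^0)\iv$. Together with Step 2 this yields
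\begin{equation}\label{f.ratio}
\lim_{\ep\to0}\ \frac{\det(I+\cK\cC)}{\prod_oZ_o(n\ep)}=\det(I+\cS R_n).
\end{equation}

\noindent{\em Step 4. Expansion of $R_n$.}
Now $\ep=0$, $x=y/n$ and $x'=y'/n$. The arcs, and the parts of the wedges with $\Re y>\sqrt n$, contribute $O(n^{-\iy})$ because of the weight. Put
\[
F_\tau(x)=\frac{\sin\pi\mu_\tau}{\sin\pi s_\tau}\,f_\tau(x)(-x)^{-s_\tau},\qquad q_\tau(x)=q(\tau e^x)-F_\tau(x).
\]
Comparing branches gives $f(\tau e^x)=F_\tau(x)+F_\bt(-x)$ for nonreal $x$. Hence
\begin{equation}\label{f.odd}
q_\tau(x)=-q_\bt(-x).
\end{equation}
The left side is analytic off the positive axis and the right side off the negative axis. The growth at $0$ is at most logarithmic. So $q_\tau$ is analytic for $|x|\le4r$, and the Cauchy integral for $q$ bounds it there by $O(1/r)$.

Near $\tau$ on $\T$, the two parts of $f$ are smooth multiples of bounded functions analytic inside and outside $\T$, respectively. Hankel operators with smooth symbols are smoothing. It follows that the Taylor coefficients of $q_\tau$ differ by $O(n^{-\iy})$ from those for the untruncated symbol. The same is clear for $X_\tau,Y_\tau,f_\tau$. In the classical case we use instead $F_\tau(x)=f(\tau e^x)$ and $q_\tau=0$.

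Insert $q=F_\tau+q_\tau$ in \eqref{f.M1}. By \eqref{f.odd}, $q_\tau(x)\Lambda(z,w)+q_\sigma(x')\Lambda(w,z)$ is analytic at $x=x'=0$. Expand every analytic factor in its Taylor series, keeping the difference quotient of $F_\tau$ together when $\sigma=\tau$. By \eqref{f.k2}, the terms of degree $-1$ in $(y,y')$ make up the model. By Cauchy's estimates, the remainder after $N$ terms is at most a fixed power of $n$ times $n^{-N/2}$ times a polynomial in $|y|,|y'|$. In view of \eqref{f.R}, we obtain a complete expansion of
\[
R_n=(\cK-\cK^0)\cC^0+\cK^0(\cC-\cC^0)+(\cK-\cK^0)(\cC-\cC^0)
\]
in trace norm. Each term of $\cK-\cK^0$ or $\cC-\cC^0$ is a kernel independent of $n$, times $n^{-1-k}$ with $k\ge0$, times the factor shown in the table.
\begin{center}
\begin{tabular}{c|l|l|c}
type&block&origin&factor\\ \hline
I&$\cK_{\tau\sigma}$, different orbits&$F_\tau(x)\Lambda(z,w)$&$1\cdot1$\\
II&$\cK_{\tau\sigma}$, different orbits&$F_\sigma(x')\Lambda(w,z)$&$\theta_\tau\iv\cdot\theta_\sigma$\\
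III&$\cK_{\tau\sigma}$, any $\tau,\sigma$&$q_\tau$ and $q_\sigma$&$\theta_\tau\iv\cdot1$\\
IV&$\cC_{\sigma\tau}$, $\sigma\ne\bt$&&$u_\bs\iv\cdot u_\tau$\\
neutral&within one orbit&all other terms&$1$
\end{tabular}
\end{center}
Terms of types I--IV can be taken to have rank one. On $U$ the factors are bounded, so $\|R_n\|_1=O(1/n)$.

\medskip\noindent{\em Step 5. Conclusion.}
Apply Proposition \ref{p.cont}, \eqref{f.Eep} and \eqref{f.ratio} to $D_n^o$, with $n$ fixed and so large that $\|\cS R_n\|_1<1/2$. This shows that $\kappa_oh^{-\Omega_o}Z_o(h)$ has a limit $K_o$ as $h\to0$, and that the limit is bounded on $U$. The same three formulas, applied to $D_n$ with $h=n\ep$, now give the asserted identity. For $D_n^o$ that identity shows that $n^{-\Omega_o}D_n^o\to K_o$.
\end{proof}

\section{Asymptotics for symbols with $a\tilde a=b\tilde b$}\label{s.match}

Let $\cP_0$ be the convex set of all $p\in\cP$ that satisfy the following conditions.
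\begin{itemize}
\item For nonreal $\tau\in S$, the real parts of $0,\ s_\tau,\ \varrho_\tau,\ \varrho_\bt$ differ pairwise by less than $1$.
\item For $\tau=\pm1$ in $S$, $\ |\Re(\mu_\tau+\tau/2)|<1$ and $|\Re(\mu_\tau+\tau/2)|+|\Re(\ga_\tau-\de_\tau)|<3/2$.
\end{itemize}

\begin{theorem}\label{t.match}
Let $a,b$ be given by \eqref{f.a}, \eqref{f.b} with $p\in\cP_0$. Then the limits $K_o=\lim n^{-\Omega_o}D_n^o$ exist, are holomorphic in $p$, and equal $1$ at $p=0$. Locally uniformly in $p$, with some $\epsilon>0$,
\[
\det(T_n(a)+H_n(b))=G[c]^n\,n^\Omega\Big(E_M\prod_oK_o+O(n^{-\epsilon})\Big).
\]
\end{theorem}
\begin{proof}
In Theorem \ref{t.sep} write $\det(I+\cS R_n)=\exp\sum_{k\ge1}(-1)^{k-1}k\iv\tr(\cS R_n)^k$ and expand. By \eqref{f.u} we get an expansion of $F_n=G[c]^{-n}n^{-\Omega}D_n$ on $U$ of the kind required in Lemma \ref{l.cont}, with $\lambda_0=0$ and $c_0=E_M\prod K_o$. Lemma \ref{l.bound} provides the polynomial bound on $\cP$.

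Every other term is a product of traces of cyclic words in $\cS,\cK^0,\cC^0$ and the terms of the table. Only types I--IV can change the orbit. We regard each of them as leaving an orbit with the first of its two factors and entering an orbit with the second. They cut a word into \emph{visits}, and we charge the $n\iv$ of each such term to the visit it begins. A visit to $\{\tau,\bt\}$ then contributes at most $e-e'-1$ to the exponent, where $e,e'\in\{0,s_\tau,\varrho_\tau,\varrho_\bt\}$. A neutral term contributes at most $-1$.

At $\pm1$ there is a further gain. The numerator of $\Lambda(z,w)$ is $(1+z)(1-w)$, and $q_1(0)=0$ by \eqref{f.odd}. So an additional $n\iv$ occurs on entering $\{1\}$ with the factor $1$, and on leaving it with $\theta_1\iv$. The possible exponents of a visit to $\{1\}$ are therefore at most
\[
-1,\quad \varrho_1-1,\quad s_1-1,\quad s_1-\varrho_1-1,\quad -\varrho_1-2,\quad \varrho_1-s_1-2,\quad -s_1-3 .
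\]
Likewise, an additional $n\iv$ occurs on entering $\{-1\}$ with $\theta_{-1}$, and on leaving it with $1$. This gives
\[
-1,\quad \varrho_{-1}-2,\quad s_{-1}-3,\quad s_{-1}-\varrho_{-1}-2,\quad -\varrho_{-1}-1,\quad \varrho_{-1}-s_{-1}-1,\quad -s_{-1}-1 .
\]
The conditions defining $\cP_0$ say exactly that all these exponents have negative real parts. Hence on a compact subset of $\cP_0$ we have $\Re\lambda_j\le-\epsilon$ for all $j\ne0$.

By Lemma \ref{l.cont}, $c_0$ is holomorphic on $\cP_0$ and $\Pi\cdot(F_n-c_0)=O(n^{-\epsilon})$. The maximum principle, applied on small circles that avoid the zeros of $\Pi$, removes $\Pi$. The same argument for $D_n^o$ gives the assertions about $K_o$. The identity $c_0=E_M\prod K_o$ then extends from $U$ to $\cP_0$.
\end{proof}

The symbols of \cite[Sect.~3]{BE} are those with $\ga_\tau=\de_\tau$ and $\mu_\tau=\mu_\bt$. For them our conditions reduce to integrability and
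\[
-3/2<\Re\mu_1<1/2,\qquad -1/2<\Re\mu_{-1}<3/2,\qquad |\Re\mu_\tau|<1/2\quad(\tau\ne\pm1).
\]
These inequalities are also assumed in \cite{BE}. The upper bounds on the orders of the zeros and the stability hypothesis imposed there are not needed. Where the separation theorem of \cite{BE} applies, it extends our formula to $c,d$ in the Besov class $B_1^1$.

\section{Determinant computations}

We now evaluate the constants $K_o$ that occur for $b=\phi_0da$. In this case $\mu=\ga$, except that $\mu_1=\ga_1-1$ in cases (ii), (iv) and $\mu_{-1}=\ga_{-1}+1$ in cases (ii), (iii). We use the standard formulas (see \cite{BS})
\begin{gather}
[\eta_\ga\xi_\de]_j=\frac{(-1)^j\,\Gamma(1+\ga+\de)}{\Gamma(1+\ga-j)\Gamma(1+\de+j)},\label{f.coef}\\
n^{-\ga\de}\det T_n(\eta_\ga\xi_\de)\to K_T(\ga,\de):=\frac{G(1+\ga)G(1+\de)}{G(1+\ga+\de)},\nonumber\\
\log\frac{G(1+n+x)}{G(1+n)}=x(n\log n-n)+\frac x2\log2\pi+\frac{x^2}2\log n+o(1).\label{f.G}
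\end{gather}
Put
\[
K_0(\ga,\de)=(2\pi)^{\ga/2}\,2^{\ga^2/2+\ga-\ga\de}\,G(1+\ga)\,
\frac{G\big(\frac{1+\de-\ga}2\big)\,G\big(1+\frac{\de-\ga}2\big)}{G\big(\frac{1+\de+\ga}2\big)\,G\big(1+\frac{\de+\ga}2\big)} .
\]

\begin{proposition}\label{p.pm}
We have $n^{-\ga\de+\ga^2/2+\ga/2}\Delta_n(\eta_\ga\xi_\de)\to K_0(\ga,\de)$. The constants $K_o(\ga,\de,\mu)$ at $\pm1$ satisfy
\begin{align*}
K_{\{1\}}(\ga,\de,\ga)&=2^{-\ga}K_0(\ga,\de),&K_{\{1\}}(\ga,\de,\ga-1)&=2^{-\ga}K_0(\ga,\de+1),\\
K_{\{-1\}}(\ga,\de,\ga)&=K_0(\ga,\de+1),&K_{\{-1\}}(\ga,\de,\ga+1)&=2K_0(\ga,\de).
\end{align*}
\end{proposition}
\begin{proof}
In $\Delta_n$ replace $(z+1/z)^k$ by $(z+1/z-2)^k=(-1)^k\eta_k\xi_k$ and use \eqref{f.coef}. Extract the factor $\Gamma(1+\ga+\de+2k)/(\Gamma(1+\ga+k)\Gamma(\de+n+k))$ from column $k$. What remains is an instance of \cite[Lemma 3]{Kr},
\[
\det_{1\le i,j\le n}\Big(\prod_{l>j}(x_i+A_l)\prod_{2\le l\le j}(x_i+B_l)\Big)=\prod_{i<j}(x_i-x_j)\prod_{2\le i\le j\le n}(B_i-A_j),
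\]
with $x_i=i-1$, $A_l=\de+l-1$, $B_l=\ga-l+2$. This gives
\[
\Delta_n(\eta_\ga\xi_\de)=\prod_{k=0}^{n-1}\frac{k!\,\Gamma(1+\ga+\de+2k)\,\Gamma(\de-\ga+2k)}{\Gamma(1+\ga+k)\,\Gamma(\de+n+k)\,\Gamma(\de-\ga+k)} .
\]
The duplication formula for $\Gamma$ and \eqref{f.G} yield the limit. Adding consecutive coefficients in \eqref{f.coef} gives in the same way
\[
\Delta_n\big((1+z\iv)\eta_\ga\xi_\de\big)=\Delta_n(\eta_\ga\xi_{\de+1})\prod_{k=0}^{n-1}\frac{1+\de-\ga+2k}{1+\de+\ga+2k},
\]
from which the first constant follows. The four pure determinants in the statement are cases (i), (iv), (ii), (iii) of \eqref{f.four} for $a=\eta_\ga\xi_\de$, and this gives the other three.
\end{proof}

For a nonreal orbit with $\mu=\ga$ and $\mu'=\ga'$, write $K(\ga,\de,\ga',\de')$ for $K_o$. Let $\mathcal H$ be the operator with kernel $1/(x+y)$ on $L^2(0,1)$, and put
\[
\cL_{\de,\de'}=\frac{\sin\pi\ga\,\sin\pi\ga'}{\pi^2}\;
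\frac{x^{\ga-\ga'}(1-x)^{\de}}{(1+x)^{\de'}}\;\mathcal H\;
\frac{x^{\ga'-\ga}(1-x)^{\de'}}{(1+x)^{\de}}\;\mathcal H .
\]

\begin{proposition}\label{p.pair}
The function $K$ is holomorphic on the whole domain $\Re(\ga+\de)>-1$, $\Re(\ga'+\de')>-1$, and there $n^{-\ga\de-\ga'\de'+\ga\ga'}D_n^o=K+O(1/n)$. Moreover:
\begin{itemize}
\item[(a)] $K(\ga,\de,0,\de')=K_T(\ga,\de)$.
\item[(b)] If $\ga+\de=\ga'+\de'$, then $\displaystyle K=2^{\ga\ga'}\,\frac{G(1+\ga)G(1+\ga')G(1+\de-\ga')}{G(1+\ga+\de)}$.
\item[(c)] For small imaginary parameters, which determine $K$ by analytic continuation,
\[
K=2^{\ga\ga'}\,\frac{K_T(\ga,\de)K_T(\ga',\de')}{K_T(\ga,\ga')}\,\det\big((I-\cL_{\de,\de'})(I-\cL_{\ga',\ga})\iv\big).
\]
\item[(d)] $\displaystyle K(1,\de,\ga',\de')=K_T(\ga',\de')\,\frac{{}_2F_1(-\ga',\de';1+\de-\ga';-1)}{\Gamma(1+\de-\ga')}$.
\end{itemize}
\end{proposition}
\begin{proof}
For $D_n^o$ in the classical case only neutral terms occur in Theorem \ref{t.sep}. The expansion is then in integer powers of $1/n$, so Lemma \ref{l.cont} gives the first assertion, with no poles. In case (a) the matrix is block triangular.

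(b) Number the rows and columns of the second block by $-1,\dots,-n$. Put $e=\de-\ga'=\de'-\ga$. By \eqref{f.coef}, the entries are, up to signs $(-1)^{j-k}$,
\[
\frac{\Gamma(1+\ga+\de)}{\Gamma(1+\ga-x_j+k)\,\Gamma(1+\de+x_j-k)},\qquad -n\le j,k<n,
\]
where $x_j=j$ for $j\ge0$ and $x_j=j-e$ for $j<0$. Multiplying row $j$ by $\Gamma(\ga+n-x_j)\Gamma(1+\de+n+x_j)$ turns the entries into polynomials in $x_j$ of degree $2n-1$. The determinant then becomes a constant times the Vandermonde determinant of the $x_j$. Comparison with $x_j\equiv j$ gives
\[
\frac{D_n^o}{\det T_{2n}(\eta_\ga\xi_\de)}=\prod_{j,k=0}^{n-1}\frac{j+k+1+e}{j+k+1}\;
\prod_{j=0}^{n-1}\frac{\Gamma(1+\ga+n+j)\,\Gamma(1+\de+j)}{\Gamma(1+\de'+n+j)\,\Gamma(1+\ga'+j)} .
\]
By \eqref{f.G}, $n^{-e\ga'}$ times the right side tends to $2^{-e\ga}G(1+e)G(1+\ga')/G(1+\de)$. This proves (b).

(c) The coefficient $[\eta_\ga\xi_\de]_{j-k}$, $0\le j<n$, is $(-1)^k/(\Gamma(1+\ga+k)\Gamma(\de+n-k))$ times a polynomial in $k$ of degree $n-1$. Lagrange interpolation expresses the column $k=-1-l$ through the columns $0,\dots,n-1$. Hence $N=T_n\iv(\eta_\ga\xi_\de)H_n(\eta_\ga\xi_\de)$ has entries
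\begin{equation}\label{f.N}
N_{kl}=-\frac{\sin\pi\ga}{\pi}\,\frac{\varphi(k)\psi(l)}{k+l+1},
\end{equation}
where
\[
\varphi(k)=\frac{\Gamma(1+\ga+k)\Gamma(\de+n-k)}{k!\,(n-1-k)!},\qquad
\psi(l)=\frac{\Gamma(1-\ga+l)\,(n+l)!}{l!\,\Gamma(\de+n+1+l)} .
\]
With primes denoting the other block,
\[
D_n^o=\det T_n(\eta_\ga\xi_\de)\,\det T_n(\eta_{\ga'}\xi_{\de'})\,\det(I-NN').
\]
Identify $\C^n$ with step functions on $(0,1)$. The Hilbert matrix $(1/(k+l+1))$ has kernel at most $2/(x+y)$ and tends strongly to $\mathcal H$. Multiply $\varphi\psi'$ by $n^{\ga'-\ga+\de'-\de}$ and $\psi\varphi'$ by the reciprocal. These two weights are then bounded and converge to the two weights in $\cL_{\de,\de'}$. So $NN'$ is similar to an operator of norm less than $1/2$ that tends strongly to $\cL_{\de,\de'}$.

Changing $(\de,\de')$ to $(\ga',\ga)$ changes the weights by $O((k+1)/n)$. As in \eqref{f.R}, the difference of the two operators therefore converges in trace norm. The quotient of the two determinants $\det(I-NN')$ thus tends to the determinant in (c). Finally, $K(\ga,\ga',\ga',\ga)=2^{\ga\ga'}K_T(\ga,\ga')$ by (b).

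(d) For $\ga=1$ only the column $l=0$ of \eqref{f.N} survives. Hence $\det(I-NN')=1-\sum_kN'_{0k}N_{k0}$. For generic parameters with $\Re\ga'<0<\Re\de$ this is a Riemann sum, and
\[
n^{\ga'}\det(I-NN')\to\frac1{\Gamma(-\ga')}\int_0^1x^{-\ga'-1}(1-x)^\de(1+x)^{-\de'}dx .
\]
Euler's integral, $K_T(1,\de)=1/\Gamma(1+\de)$ and analytic continuation give (d).
\end{proof}

\begin{corollary}
$K$ is not a zero-free function times a finite product of integer powers of Barnes and Gamma functions of affine arguments.
\end{corollary}
\begin{proof}
By (d),
\[
K(1,\de,2,\de')=\frac{(\de+\de')^2-\de+\de'}{\Gamma(1+\de)\Gamma(1+\de')\Gamma(2+\de')} .
\]
In this plane $K$ vanishes on a parabola but not identically. So its zero set is not a union of hyperplanes.
\end{proof}

\section{Final asymptotics in the four classical cases}

By \eqref{f.four} it suffices to describe $\Delta_n(a)$. We assume $\pm1\in S$ and now write $p=(\ga_\tau,\de_\tau)_{\tau\in S}$. With $E_*$ from \eqref{f.E*}, taken for $d=1$ and $\mu=\ga$, put
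\begin{align*}
\Omega_\Delta(p)&=\sum_\tau\Big(\ga_\tau\de_\tau-\frac{\ga_\tau\ga_\bt}2\Big)-\frac{\ga_1+\ga_{-1}}2,\\
E(p)&=E_*\,\big(c_+(1)c_+(-1)\big)^{1/2}\prod_{\tau\ne\pm1}(1-\bt^2)^{\ga_\tau/2}
\prod_{\tau=\pm1}K_0(\ga_\tau,\de_\tau)\prod_{\Im\tau>0}K(\ga_\tau,\de_\tau,\ga_\bt,\de_\bt).
\end{align*}
For $m\in\Z^S$ with $\sum m_\tau=0$ let
\[
p^m=(\ga_\tau+m_\tau,\ \de_\tau-m_\tau)_{\tau\in S},\qquad \omega_m=\prod_\tau\tau^{m_\tau}.
\]
The symbol with parameters $p^m$ is $a/\omega_m$. Note that $\Re\Omega_\Delta(p^m)\to-\iy$ quadratically in $m$.

We call $p$ \emph{degenerate} if for some $\tau\in S$ either $\ga_\tau$ is a negative integer, or $\de_\tau-\ga_\bt$ and $\de_\bt-\ga_\tau$ are one and the same negative integer.

\begin{theorem}\label{t.main}
Let $a$ be any symbol \eqref{f.a} with $\Re(\ga_\tau+\de_\tau)>-1$. There are functions $E^{(k)}$, $k\ge0$, with $E^{(0)}=E$, that are holomorphic on this whole domain and vanish at degenerate points, such that locally uniformly in $p$
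\[
\Delta_n(a)\simeq G[c]^n\sum_m\sum_{k\ge0}\omega_m^n\,n^{\Omega_\Delta(p^m)-k}\,E^{(k)}(p^m)
\]
as a complete asymptotic expansion. In particular,
\[
\Delta_n(a)=G[c]^n\Big(\sum_{m}\omega_m^n\,n^{\Omega_\Delta(p^m)}E(p^m)+O(n^{\Omega_*-1})\Big),
\]
where $\Omega_*$ is the maximum of $\Re\Omega_\Delta(p^m)$ over nondegenerate $p^m$, and the sum is over the finitely many nondegenerate $p^m$ with $\Re\Omega_\Delta(p^m)>\Omega_*-1$. If every $p^m$ is degenerate, then $G[c]^{-n}\Delta_n(a)=O(n^{-\iy})$.
\end{theorem}
\begin{proof}
{\em Step 1. The terms that occur.}
We start from case (i) on the box $U$ of the classical case, and use the words of Section \ref{s.match}. Since $\cS=I-\cK^0\cC^0\cS=I-\cS\cK^0\cC^0$, every term of $\cK$ in a word has terms of $\cC$ on both sides, and conversely. The terms of $\cC$ are analytic and decay exponentially to the right of $W$. Cauchy's theorem therefore gives the following rule.
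\begin{quote}
$(*)$ A word vanishes if it contains a term of $\cK$ that is analytic to the right of $W$ in one of its two variables.
\end{quote}
Type III is absent in the classical case. Terms of type II depend on $y$ through $y^{\de_\tau+k}$, so $(*)$ eliminates them. The remaining factors are products $\prod u_\tau^{-m_\tau}$ with $\sum m_\tau=0$. Such a product is a constant times $\omega_m^nn^{-\sum m_\tau\varrho_\tau}$, and $-\sum m_\tau\varrho_\tau$ differs from $\Omega(p^m)-\Omega(p)$ by an integer.

By \eqref{f.four}, this is an expansion of $\Delta_n$ on the box obtained from $U$ by adding $1$ to $\de_{-1}$. This shift turns $\Omega$ into $\Omega_\Delta$, and it multiplies $E_*$ by $c_+(-1)\iv\prod_{\tau\ne-1}(1+\bt)^{-\ga_\tau}$. With Proposition \ref{p.pm}, the leading coefficient $E_M\prod K_o$ becomes $E$.

Lemma \ref{l.bound} for case (iii) bounds $\Delta_n$ on the whole domain. So Lemma \ref{l.cont} gives, for generic $p$,
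\[
G[c]^{-n}\Delta_n\simeq\sum_m\sum_{k\in\Z}\omega_m^n\,n^{\Omega_\Delta(p^m)-k}\,c_{m,k}(p)
\]
with meromorphic $c_{m,k}$. Here $c_{0,0}=E$, and $c_{0,k}=0$ for $k<0$. We have $\Delta_n(p)=\omega_m^n\Delta_n(p^m)$, and the coefficients of the expansion are unique. Hence $c_{m,k}(p)=c_{0,k}(p^m)$. Put $E^{(k)}=c_{0,k}$.

\medskip\noindent{\em Step 2. There are no poles.}
For $m=0$ the constants in \eqref{f.u} cancel. The Taylor coefficients of $X_\tau(x)/X_\tau(0)$, and of the analogous quotients for $Y_\tau$ and $f_\tau$, are polynomials in $p$. The terms that change the orbit have rank one. So on the box, $E^{(k)}/E_*$ lies in a finite-dimensional space $\mathcal V$ spanned by products of functions of the individual orbits. The space $\mathcal V$ does not depend on the positions of the nonreal points of $S$, and $E^{(k)}/E_*$ depends continuously on them.

Suppose first that the points of $S$ with $\Im\tau>0$ are multiplicatively independent. By Lemma \ref{l.cont}, the poles lie on hyperplanes $\sum m_\tau\varrho_\tau=\mbox{const}$ with $m\ne0$ and $\omega_m=1$. The last condition forces $m_\tau=m_\bt$. Since $\sum m_\tau=0$, each such hyperplane involves at least two orbits.

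Let $o$ be one of these orbits, and write $p=(p_o,p')$. A function $F\in\mathcal V$ has finite rank in these two variables. It can therefore be written as $\sum_{i,j}\kappa_{ij}F(p_o,p'_i)F(p_{o,j},p')$ with finitely many generic points $p'_i$, $p_{o,j}$. This identity persists under meromorphic continuation. So each polar hypersurface depends on $p_o$ alone or on $p'$ alone, and the hyperplane is not polar.

Thus $E^{(k)}$ is holomorphic for a dense set of positions. The elements of $\mathcal V$ that extend holomorphically form a subspace, which is closed. Hence $E^{(k)}$ is holomorphic for all positions, and Lemma \ref{l.cont}(b) with $\Pi=1$ gives the expansion everywhere.

\medskip\noindent{\em Step 3. Degenerate points.}
Return to case (i) on $U$. If $\ga_\tau=0$, all terms of $\cK_{\tau\sigma}$ are analytic in $y$ to the right of $W$. By $(*)$, no orbit is entered with the factor $u_\tau$. So $c_{m,k}=0$ on this part of $U$ whenever $m_\tau<0$. By the identity theorem, $E^{(k)}$ vanishes for $\ga_\tau=-1,-2,\dots$

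Next let $\de_\bs=\ga_\sigma$ for all $\sigma$ in an orbit $o$. Then $Y^0_\sigma=y'^{\,\ga_\bs}$, and by $(*)$ no term of type I enters $o$. Every visit to $o$ begins with some $u_\sigma$, so $c_{m,k}=0$ whenever $\sum_{\sigma\in o}m_\sigma>0$. For a nonreal orbit this is the assertion.

At the real points, recalling the shift of $\de_{-1}$, we find that $E^{(k)}$ vanishes for $\de_1-\ga_1=-2,-4,\dots$ and for $\de_{-1}-\ga_{-1}=-1,-3,\dots$ Finally, $\Delta_n$ is invariant under $a(z)\mapsto a(-z)$, which interchanges $1$ and $-1$. So both parities occur at both points.
\end{proof}

We mention three special cases.

\begin{enumerate}
\item[(1)] If $a$ is even, then in each of the four cases a nondegenerate $p^m$ has $m_\bt=-m_\tau$ for all $\tau$. For $|\Re\beta_\tau|<1/2$ the term $m=0$ dominates, whatever the orders of the zeros. With Proposition \ref{p.pair}(b), this is the Toeplitz + Hankel theorem of \cite{DIK} for smooth $c$.

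\item[(2)] Let $a=c\,|z-\tau|^{2\alpha}$ with $\tau\ne\pm1$ and any $\Re\alpha>-1/2$. Again $m=0$ dominates. In each of the four cases $D_n\sim G[c]^nn^{\alpha^2}$ times a nonzero constant, whose local part is $G(1+\alpha)^2/G(1+2\alpha)$.

\item[(3)] Let $b=a$ have only jumps, so that $\ga=-\de=\beta$. Jumps $\beta,\beta'$ at conjugate points contribute
\[
n^{-\beta^2-\beta'^2-\beta\beta'}\;2^{\beta\beta'}\,G(1+\beta)\,G(1+\beta')\,G(1-\beta-\beta').
\]
By Theorem \ref{t.match}, a single term gives the asymptotics if $-2/3<\Re\beta_1<1/3$, $-1/3<\Re\beta_{-1}<2/3$, and $\beta-\beta'$, $2\beta+\beta'$, $\beta+2\beta'$ have real parts in $(-1,1)$ for each pair. This is the case left open in \cite{BE1,BE2}. For equal jumps at $\pm i$ the full constant is $2^{4\beta^2}G(1+\beta)^2G(1-2\beta)$, in agreement with the exact computation in \cite{BE1}.
\end{enumerate}

Two questions about general pairs with $a\tilde a=b\tilde b$ remain open. First, apart from the cases of Section 7, we know the constants $K_o$ only as limits of the explicit determinants \eqref{f.pure}. Second, Lemma \ref{l.cont} gives a complete expansion for generic $p\in\cP$, but we have not identified its leading term outside $\cP_0$. The exponent can change there, as it does for $a=1$, $b=\eta_\mu\xi_{-\mu}$ with $\mu<-3/2$; see \cite{GK}.

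\end{document}
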